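\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Optimal protection of an inhomogeneously broadened spin ensemble by a lossy cavity under arbitrary time-dependent control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long an inhomogeneously broadened spin ensemble in a lossy cavity can store a weak signal without refocusing pulses, when the cavity frequency, the spin-cavity coupling and the coupling to the input line may vary arbitrarily in time. For spin distributions whose free induction signal decays at least exponentially, we prove that the efficiency after a storage time $T$ never exceeds $e^{-\Gamma_*T}$. The rate $\Gamma_*$ follows from a single scalar condition on the spin distribution. For any cavity that outlives the free induction signal, a static detuning attains this rate, so that no modulation can improve on it. For Gaussian and sub-Lorentzian $q$-Gaussian lines the full optimal efficiency approaches $e^{-\Gamma_*T}$ at strong coupling, uniformly in $T$. In terms of the cooperativity $C$ we find $\Gamma_*\propto\ln C/C$ and $\Gamma_*\propto C^{q-2}$, respectively, with explicit constants. For the parameters of a recently optimized periodic modulation, the optimal decay time is about five times the reported one or more. We also find the hole-burning pattern that minimizes the decay rate at a given spectral resolution.
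\end{abstract}

\maketitle

\section{Introduction}

Spin ensembles coupled to microwave cavities are among the main candidates for a memory in hybrid quantum circuits \cite{Xiang2013,Kubo2010,Amsuess2011}. The large number of spins makes the collective coupling $\Omega$ strong, but the spread of their frequencies dephases a stored excitation quickly. Refocusing pulses reverse this dephasing \cite{Julsgaard2013} at the price of inverting the ensemble. The cavity offers an alternative that keeps the spins near their ground state: it shifts the collective excitation away from the bulk of the spin distribution $\rho(\omega)$. This is known as cavity protection \cite{Kurucz2011,Diniz2011,Putz2014}. Krimer, Putz, Majer and Rotter \cite{KPMS14} analyzed its dynamics for a resonant cavity with amplitude loss rate $\kappa$ and obtained the strong-coupling decay rate
\begin{equation}
\Gamma\approx\kappa+\pi\Omega^2\rho(\pm\Omega),
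\label{old}
\end{equation}
where frequencies are counted from the center of the line. This rate tends to $\kappa$ if the tails of $\rho$ fall off faster than $1/\omega^2$.

Several ways to go below $\kappa$ are known. Diniz {\it et al.} \cite{Diniz2011} detuned the cavity, optimized the detuning numerically, and estimated that cavity losses are reduced by the squared ratio of $\Omega$ to the linewidth. Protection by a detuned cavity has recently been observed in a solid \cite{Fukumori2026}. Other proposals reshape the distribution \cite{Bensky2012} or burn holes into it \cite{Krimer2015,Putz2017}, also in combination with optimized pulses \cite{Krimer2017}. Most recently, Gupta, Mintert and Dhar \cite{Gupta2026} optimized a periodic modulation of the cavity frequency and gained an order of magnitude in lifetime. Each of these works optimizes within a chosen family of protocols. To our knowledge, the best lifetime over all protocols has not been determined. The efficiency bounds of Refs.~\cite{Gorshkov2007,Greggio2025} concern absorption and emission rather than the storage in between.

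Here we solve this problem in the low-excitation regime. We bound the efficiency of every protocol, construct one that attains the optimal decay rate, and evaluate this rate for the common line shapes. The method has its origin in control theory. The circle criterion \cite{Zames1966} derives stability under time-varying feedback from a frequency condition, and for complex feedback such conditions are known to be sharp \cite{Hinrichsen2005,Jayawardhana2011}. What we add is a bound with prefactor one for the complete cycle of writing, storing and reading, a matching lower bound at all storage times, and the resulting scaling laws and optimal hole pattern.

Section \ref{Sec_model} introduces the model and defines the rate $\Gamma_*$. The upper bound is derived in Sec.~\ref{Sec_upper} and the optimal protocol in Sec.~\ref{Sec_lower}. In Sec.~\ref{Sec_class} we evaluate $\Gamma_*$ and compare it with earlier results. Section \ref{Sec_holes} extends the optimization to the spin distribution itself. The longer steps of the proofs are given in Appendices \ref{App_pos}--\ref{App_Gauss}.

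\section{Theoretical model}
\label{Sec_model}

We use the Tavis-Cummings model in the low-excitation and continuum limits, as in Ref.~\cite{KPMS14}, but let its parameters depend on time. In the frame rotating with the mean spin frequency, the cavity amplitude $A(t)$ and the spin amplitudes $B(\omega,t)$ obey
\begin{subequations}
\label{eom}
\begin{align}
\dot A&=-[\kappa+\kappa_e(t)+i\delta(t)]A+g(t)S+\sqrt{2\kappa_e(t)}\,A_{\rm in},\\
\dot B&=-i\omega B-g^*(t)A,\\
A_{\rm out}&=\sqrt{2\kappa_e(t)}\,A-A_{\rm in}.
\end{align}
\end{subequations}
Here $S(t)=\int d\omega\,\rho(\omega)B(\omega,t)$ is the amplitude of the bright spin mode, and $\int d\omega\rho(\omega)=1$. Frequency integrals run over the real axis. The fields $A_{\rm in}$ and $A_{\rm out}$ travel in the input line, and $\kappa>0$ is the part of the cavity loss that cannot be switched off. For a single excitation these equations need no Holstein-Primakoff approximation. A homogeneous spin damping $\gamma$ is included by convolving $\rho$ with a Lorentzian of half-width $\gamma$ \cite{Kurucz2011}.

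\subsection*{Storage protocols}

A protocol consists of a real detuning $\delta(t)$, a port coupling $\kappa_e(t)\ge0$ and a complex coupling $g(t)$ with $|g(t)|\le\Omega$. These are arbitrary measurable, locally bounded functions. The system is empty at some time $t_0<0$, the signal arrives during $t_0<t<0$, and everything emitted after the time $T\ge0$ counts as retrieved. The optimal efficiency is
\begin{equation}
{\cal E}(T)=\sup\frac{\int_T^\infty dt\,|A_{\rm out}|^2}{\int_{t_0}^0dt\,|A_{\rm in}|^2},
\end{equation}
where the supremum runs over all protocols, all pulse shapes and all $t_0$. By its definition, ${\cal E}(T)$ is nonincreasing.

\subsection*{Setting up the frequency condition}

The ensemble enters only through its free induction signal
\begin{equation}
\phi(t)=\int d\omega\,\rho(\omega)e^{-i\omega t}.
\end{equation}
Let $\alpha$ be the supremum of all $\lambda$ for which $e^{\lambda|t|}\phi(t)$ is bounded. We assume throughout that $\alpha>0$, with $\alpha=\infty$ allowed. This holds for Lorentzian, Gaussian and $q$-Gaussian lines, and for every line if $\gamma>0$. The Laplace transform $\tilde\phi(s)=\int_0^\infty dt\,e^{-st}\phi(t)$ is then analytic for ${\rm Re}\,s>-\alpha$. For $0\le\lambda<\alpha$ we define
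\begin{equation}
\rho_\lambda(\omega)=\int_{-\infty}^{\infty}\!\frac{dt}{2\pi}\,e^{i\omega t+\lambda|t|}\phi(t)=\frac{{\rm Re}\,\tilde\phi(-\lambda-i\omega)}{\pi}.
\label{rholam}
\end{equation}
This is the spin distribution after a Lorentzian of half-width $\lambda$ has been deconvolved from it. It is real, continuous and vanishes at infinity, but it may be negative. We compare its most negative value with the cavity loss through
\begin{equation}
M(\lambda)=\kappa-\lambda+\pi\Omega^2\inf_\omega\rho_\lambda(\omega).
\label{M}
\end{equation}
For $\lambda'<\lambda$, the function $\rho_{\lambda'}$ is a Lorentzian average of $\rho_\lambda$, so the infimum cannot increase with $\lambda$. Thus $M$ is continuous and strictly decreasing, with $M(0)=\kappa$. The central quantity of this paper is
\begin{equation}
\Gamma_*=2\lambda_*,\qquad\lambda_*=\sup\{\lambda<\alpha:\ M(\lambda)\ge0\}.
\label{Gstar}
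\end{equation}
The infimum in Eq.~(\ref{M}) is never positive, so $0<\lambda_*\le\kappa$. If $\lambda_*<\alpha$, which is automatic for $\kappa<\alpha$, then $\lambda_*$ is the unique zero of $M$.

A damping $\gamma<\kappa$ replaces $\rho_\lambda$ by $\rho_{\lambda-\gamma}$, and therefore
\begin{equation}
\Gamma_*(\kappa,\gamma)=2\gamma+\Gamma_*(\kappa-\gamma,0).
\end{equation}
We may thus set $\gamma=0$ in all examples.

\section{Dynamics under the action of arbitrary controls}
\label{Sec_upper}

Our first result is that, for all $T\ge0$,
\begin{equation}
{\cal E}(T)\le e^{-\Gamma_*T}.
\label{upper}
\end{equation}
To prove it, we eliminate the spins, which are unexcited at $t_0$,
\begin{equation}
S(t)=-\int_{t_0}^td\tau\,\phi(t-\tau)g^*(\tau)A(\tau),
\label{Volterra}
\end{equation}
and write down the energy balance of the cavity,
\begin{equation}
\frac{d|A|^2}{dt}=-2\kappa|A|^2+2{\rm Re}(A^*gS)+|A_{\rm in}|^2-|A_{\rm out}|^2.
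\label{balance}
\end{equation}
Neither $\delta(t)$ nor $\kappa_e(t)$ appears explicitly. We fix $0\le\lambda<\alpha$ and introduce a weight that grows only during the storage,
\begin{equation}
W(t)=e^{\lambda\theta(t)},\qquad\theta(t)=\min\{\max\{t,0\},T\}.
\label{weight}
\end{equation}
In Appendix \ref{App_pos} we show that the weighted energy returned by the spins obeys, for every $t_1>t_0$,
\begin{equation}
\int_{t_0}^{t_1}\!dt\,W^2{\rm Re}(A^*gS)\le-\pi\inf_\omega\rho_\lambda\int_{t_0}^{t_1}\!dt\,W^2|g^*A|^2.
\label{key}
\end{equation}
We multiply Eq.~(\ref{balance}) by $W^2$ and integrate. Using Eq.~(\ref{key}) together with $\dot W\le\lambda W$, $|g|\le\Omega$ and $\inf\rho_\lambda\le0$, we find
\begin{align}
&\Big[W^2|A|^2\Big]_{t_0}^{t_1}+2M(\lambda)\int_{t_0}^{t_1}dt\,W^2|A|^2\nonumber\\
&\qquad\le\int_{t_0}^{t_1}dt\,W^2\left(|A_{\rm in}|^2-|A_{\rm out}|^2\right).
\label{master}
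\end{align}
For $\lambda<\lambda_*$ and $A(t_0)=0$ the left-hand side is nonnegative. The weight equals $1$ while the signal arrives and $e^{\lambda T}$ while it is retrieved. Letting $t_1\to\infty$ gives ${\cal E}(T)\le e^{-2\lambda T}$, and the limit $\lambda\to\lambda_*$ proves Eq.~(\ref{upper}).

Other initial conditions lead to the same rate. If a photon is placed in the cavity at $t_0=0$ and there is no input, Eq.~(\ref{master}) gives $|A(T)|^2\le e^{-\Gamma_*T}$. If the excitation starts in the bright mode, as in Ref.~\cite{Gupta2026}, its survival probability obeys
\begin{equation}
|S(T)|^2\le c_\lambda e^{-2\lambda T}\quad\text{for every }\lambda<\lambda_*,
\label{bright}
\end{equation}
with $c_\lambda$ independent of $T$ and of the protocol (see Appendix \ref{App_pos}).

\subsection*{Several modes and field gradients}

The bound also covers more elaborate devices. Let $A$ be a vector of cavity modes, each with a loss rate of at least $\kappa$, and let $\delta(t)$ be any Hermitian matrix. Let the spins be divided into groups $x$, for instance by position, all with the same distribution $\rho$. Each group may have its own time-dependent frequency shift and its own coupling vector $g_x(t)$, subject to $\sum_x|g_x^\dagger A|^2\le\Omega^2\|A\|^2$ for all $A$.

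The shifts can be absorbed into the phases of the $g_x$. Equation (\ref{key}) then holds for each group, and the sum over $x$ gives Eq.~(\ref{master}) again. Hence Eq.~(\ref{upper}) also applies to networks of such resonators and to switchable gradients that are uncorrelated with the intrinsic broadening.

\section{Dynamics for the optimal static detuning}
\label{Sec_lower}

Our second result is the converse of Eq.~(\ref{upper}). If $\lambda_*<\alpha$, there is a constant $c>0$ such that, for all $T\ge0$,
\begin{equation}
c\,e^{-\Gamma_*T}\le{\cal E}(T)\le e^{-\Gamma_*T}.
\label{twosided}
\end{equation}
The lower bound is reached with controls that are constant during the storage.

Suppose first that $\lambda_*<\kappa$. Since $M(\lambda_*)=0$, the infimum of $\rho_{\lambda_*}$ is negative and is attained at a finite frequency $\omega_*$. We put $s_*=-\lambda_*-i\omega_*$ and store the signal with $g=\Omega$, $\kappa_e=0$ and the detuning
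\begin{equation}
\delta_*=\omega_*-\Omega^2\,{\rm Im}\,\tilde\phi(s_*).
\label{deltastar}
\end{equation}
Let $G(t)$ be the cavity amplitude that evolves from $A(0)=1$, $B=0$ under these controls. Its Laplace transform is $1/D(s)$, with
\begin{equation}
D(s)=s+\kappa+i\delta_*+\Omega^2\tilde\phi(s).
\end{equation}
By construction $D(s_*)=0$. Moreover, ${\rm Re}\,D(-\lambda-i\omega)\ge M(\lambda)>0$ for $0\le\lambda<\lambda_*$, and ${\rm Re}\,D>0$ for ${\rm Re}\,s>0$ because there ${\rm Re}\,\tilde\phi\ge0$.

We now use the Herglotz representation \cite{Teschl}. It states that a function $F(z)$ which is analytic with positive real part for ${\rm Re}\,z>0$, and for which $zF(z)\to1$ as $z\to+\infty$, equals $\int P(d\omega)/(z+i\omega)$ for a probability measure $P$. Applied to $F(z)=1/D(z-\lambda_*)$, it gives
\begin{equation}
\frac1{D(s)}=\int\!\frac{P(d\omega)}{s+\lambda_*+i\omega},\quad
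G(t)=e^{-\lambda_*t}\!\!\int\! P(d\omega)e^{-i\omega t}.
\label{Herglotz}
\end{equation}
The weight of $P$ at the point $\omega_*$ is
\begin{equation}
Z=\lim_{x\to0^+}\frac{x}{D(s_*+x)}=\frac1{D'(s_*)}.
\end{equation}
It is nonzero because $D$ is analytic at $s_*$, so $0<Z\le1$. The system therefore has a mode whose energy decays exactly at the rate $\Gamma_*$.

The bright state also excites this mode. Its survival amplitude has the Laplace transform $\tilde\phi-\Omega^2\tilde\phi^2/D$, which has a pole at $s_*$ because $\Omega^2{\rm Re}\,\tilde\phi(s_*)=\lambda_*-\kappa\ne0$. The exponent $\Gamma_*$ is thus optimal in Eq.~(\ref{bright}) as well.

To write the signal we use a rising exponential pulse that is absorbed without reflection, and to read it we use the time-reversed process, following Refs.~\cite{Gorshkov2007,Yamamoto2014}. For any $\mu>0$ we define
\begin{equation}
s_1=\mu-i\omega_*,\qquad d=D(s_1),\qquad m=\mu+\lambda_*.
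\end{equation}
The pulse is $A_{\rm in}\propto e^{s_1t}$. Both for $t<0$ and for $t>T$ the controls are $g=\Omega$, $\kappa_e={\rm Re}\,d$ and $\delta=\delta_*-{\rm Im}\,d$. We show in Appendix \ref{App_rw} that this protocol yields Eq.~(\ref{twosided}) with some $c>0$. We also show that one may take
\begin{equation}
c=\frac{\mu^2}{m^2}(2\vartheta-1)^2,\qquad\vartheta=\frac{Z|d|^2}{m\,{\rm Re}\,d},
\label{c}
\end{equation}
whenever $\vartheta>1/2$.

In the remaining case, $\lambda_*=\kappa$, we set $g=0$ and keep the signal in the cavity. The same formulas apply with $D(s)=s+\kappa$, $\omega_*=0$ and $Z=\vartheta=1$. Letting $\mu\to\infty$ gives ${\cal E}(T)=e^{-2\kappa T}$.

\section{Classification of the spin distributions}
\label{Sec_class}

For a Lorentzian of half-width $\Delta$ we have $\alpha=\Delta$, and $\rho_\lambda$ is a Lorentzian of half-width $\Delta-\lambda$. It is positive, so $\Gamma_*=2\min\{\kappa,\Delta\}$ for every $\Omega$. The absence of protection for this line shape, known for static coupling \cite{Kurucz2011,Diniz2011,KPMS14}, thus extends to every time-dependent protocol.

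\subsection{Optimal cavity protection at strong coupling}

We now assume that $\rho$ is strictly positive and that $\omega^2\rho(\omega)\to0$ for $|\omega|\to\infty$. We also require a mild regularity of $\psi(t)=t\phi(t)$ on $t\ge0$: its derivative is absolutely continuous, and
\begin{equation}
\int_0^\infty dt\,e^{\lambda_0t}|\psi''(t)|<\infty\quad\text{for some }0<\lambda_0<\alpha.
\label{reg}
\end{equation}
Gaussians and $q$-Gaussians with $1<q<2$ meet these conditions. In Appendix \ref{App_asym} we prove that, for $\Omega\to\infty$ at fixed $\kappa$ and $\rho$,
\begin{equation}
\Gamma_*\simeq2\min_{|\omega|\ge\omega_0}\omega^2\Big[\frac{\kappa}{\Omega^2}+\pi\rho(\omega)\Big]\to0,
\label{asym}
\end{equation}
where $\omega_0>0$ is any fixed frequency and $\simeq$ means that the ratio tends to one. We also prove that the constant (\ref{c}) tends to one, so that
\begin{equation}
\lim_{\Omega\to\infty}\ \sup_{T\ge0}\left|e^{\Gamma_*T}{\cal E}(T)-1\right|=0.
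\label{uniform}
\end{equation}
In this limit the whole optimal efficiency curve is therefore determined, including its prefactor.

Equation (\ref{asym}) has a simple interpretation. A polariton at a frequency $\omega$ in the tail of the line decays approximately at the rate $2[\kappa+\pi\Omega^2\rho(\omega)]/(1+\Omega^2/\omega^2)$. The choice $\omega=\pm\Omega$ reproduces Eq.~(\ref{old}). The optimum lies at $|\omega|\ll\Omega$, where the photon content is small.

\subsection{The $q$-Gaussian spin distribution}

The distribution used in Ref.~\cite{KPMS14} can be written as
\begin{equation}
\rho(\omega)=\frac{N_q}{\alpha}\Big(1+\frac{\omega^2}{\alpha^2}\Big)^{-1/(q-1)},
\label{qG}
\end{equation}
where $N_q^{-1}=\int dx\,(1+x^2)^{-1/(q-1)}$, and $\alpha=\Delta/\sqrt{q-1}$ in terms of the width parameter $\Delta$ of that work. Let $C=\Omega^2/(\kappa\alpha)$, $p=2/(q-1)$ and $x=|\omega|/\alpha$. The minimum in Eq.~(\ref{asym}) moves to large $x$, where the function to be minimized is asymptotically $\alpha(x^2/C+\pi N_qx^{2-p})$. It lies at $x^p\simeq(p-2)\pi N_qC/2$, and for $1<q<2$ we obtain
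\begin{equation}
\Gamma_*\simeq\frac{2\alpha}{2-q}\left[\frac{(2-q)\pi N_q}{q-1}\right]^{q-1}C^{-(2-q)}.
\label{qlaw}
\end{equation}
For the measured value $q=1.39$ this gives $\Gamma_*\propto\Omega^{-1.22}$. The optimal rate vanishes, whereas Eq.~(\ref{old}) saturates at $\kappa$. At the same time, no protocol reaches for such a line the scaling $\Omega^{-2}$ estimated in Ref.~\cite{Diniz2011}.

The case $q=3/2$ can be solved at any coupling. Here $\phi(t)=(1+\alpha|t|)e^{-\alpha|t|}$ and
\begin{equation}
\pi\rho_\lambda(\omega)=-\frac{\lambda}{y}+\frac{2\alpha(\alpha-\lambda)^2}{y^2},\quad y=(\alpha-\lambda)^2+\omega^2.
\end{equation}
The minimum lies at $y=4\alpha(\alpha-\lambda)^2/\lambda$. Hence $\lambda_*$ is the root in $0<\lambda<\min\{\kappa,\alpha\}$ of
\begin{equation}
8\alpha(\kappa-\lambda)(\alpha-\lambda)^2=\Omega^2\lambda^2.
\label{cubic}
\end{equation}
For large $\Omega$ this gives $\Gamma_*\simeq4\alpha\sqrt{2/C}$, in agreement with Eq.~(\ref{qlaw}) for $N_{3/2}=2/\pi$.

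As an illustration, take $\Omega/2\pi=8.56$\,MHz, $\kappa/2\pi=0.4$\,MHz and a full width of $9.4$\,MHz from Ref.~\cite{KPMS14}, with $q=3/2$ in place of $1.39$. Then $\alpha/2\pi=7.3$\,MHz, and the left side of Eq.~(\ref{cubic}) still exceeds the right side at $\lambda/2\pi=0.395$\,MHz. For these parameters no protocol lowers the decay rate by even $2\%$ below that of the empty cavity, $2\kappa$.

\subsection{The Gaussian spin distribution}

For a Gaussian of standard deviation $\sigma$ we put $C=\Omega^2/(\kappa\sigma)$ and $x=|\omega|/\sigma$. We then have to minimize $\sigma x^2(1/C+\sqrt{\pi/2}\,e^{-x^2/2})$. The choice $x^2=2\ln(C\ln C)$ gives asymptotically $2\sigma\ln C/C$. Any $x^2<2(1-\epsilon)\ln C$ with fixed $\epsilon>0$ gives a value at least of order $\sigma C^{\epsilon-1}$, and for all larger $x$ the first term alone is at least $2(1-\epsilon)\sigma\ln C/C$. Therefore
\begin{equation}
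\Gamma_*\simeq4\sigma\,\frac{\ln C}{C}.
\label{Glaw}
\end{equation}

The periodic protocol of Ref.~\cite{Gupta2026} was optimized for a Gaussian line with $\Omega=50\sigma$ and a cavity dissipation rate $\sigma$. We read the latter as the photon loss rate $2\kappa$. With this reading, the photon loss during seven of their resonant pulses leaves $e^{-7\pi/100}\approx0.8$, which is the fidelity they quote after seven periods. Their reported lifetime is about $20/\sigma$. For the same parameters we show in Appendix \ref{App_Gauss}, without an asymptotic approximation, that
\begin{equation}
1/\Gamma_*>110/\sigma.
\label{number}
\end{equation}
The static detuning (\ref{deltastar}) realizes this decay time, and by Eq.~(\ref{bright}) no modulation has a longer one. This comparison concerns the decay time. A modulation may still affect the fidelity of the bright state at short times.

\section{Spectrally tailored spin ensembles}
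\label{Sec_holes}

Hole burning changes $\rho$ and thereby $\Gamma_*$. We now optimize the burning pattern and the protocol together. Suppose that a fraction $0\le\chi(\omega)\le1$ of the spins is kept at each frequency of an initial distribution $\rho_0$. We model the finite resolution by convolution with a normalized Gaussian $r$ of standard deviation $w$,
\begin{equation}
\rho=r*(\chi\rho_0).
\end{equation}
Here $\Omega$ is the coupling before burning, so that $\int\rho\le1$. The proof of Eq.~(\ref{twosided}) does not use the normalization, and it applies to every $\chi$ since $\alpha=\infty$.

Define $r_\lambda$ from $r$ as in Eq.~(\ref{rholam}), and let $r_\lambda^-=\max\{-r_\lambda,0\}$. Since $\rho_\lambda=r_\lambda*(\chi\rho_0)$ is linear in $\chi$, we have
\begin{equation}
\rho_\lambda(\omega)\ge-(r_\lambda^-*\rho_0)(\omega).
\label{pointwise}
\end{equation}
At a given $\omega$, equality holds if we keep exactly the spins with $r_\lambda(\omega-\omega')<0$. Similar pointwise arguments underlie the optimality of square teeth in atomic frequency combs \cite{Bonarota2010,Zang2024}.

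The minimum of $M(\lambda)$ over all patterns is thus again continuous and strictly decreasing, and its zero $\lambda_h$ is determined by
\begin{equation}
\kappa-\lambda_h=\pi\Omega^2\max_\omega\,(r_{\lambda_h}^-*\rho_0)(\omega).
\label{hole}
\end{equation}
Every pattern has $M(\lambda_h)\ge0$. Consequently ${\cal E}(T)\le e^{-\Gamma_hT}$ with $\Gamma_h=2\lambda_h$, for every arrangement of holes or comb teeth and every protocol. Conversely, let $\omega_h$ be a maximizer in Eq.~(\ref{hole}), and choose
\begin{equation}
\chi(\omega')=\begin{cases}1,&r_{\lambda_h}(\omega_h-\omega')<0,\\0,&\text{otherwise}.\end{cases}
\label{pattern}
\end{equation}
This pattern has $M(\lambda_h)=0$. It therefore attains the rate $\Gamma_h$ with the static detuning of Sec.~\ref{Sec_lower}.

The result becomes explicit for a broad line. We stretch a bounded continuous $\rho_0$ while keeping $\kappa$, $w$ and $C_h=\pi\Omega^2\max\rho_0/\kappa$ fixed. By dominated convergence, Eq.~(\ref{hole}) turns into
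\begin{equation}
1-\frac{\lambda_h}{\kappa}=C_h\,n\Big(\frac{\lambda_h}{w}\Big),\qquad n\Big(\frac\lambda w\Big)=\int d\omega\,r_\lambda^-(\omega).
\end{equation}
In Appendix \ref{App_Gauss} we find $n(u)\simeq2u/[\pi\sqrt{2\ln(1/u)}]$ for $u\to0$. Taking next $C_h\to\infty$ gives
\begin{equation}
\Gamma_h\simeq\pi w\,\frac{\sqrt{2\ln C_h}}{C_h}.
\label{hlaw}
\end{equation}
To leading order the optimal pattern is a single hole of half-width $w\sqrt{2\ln C_h}$ at the maximum of the line. In this regime the storage time is set by the resolution $w$ and exceeds $1/w$ by a factor of order $C_h/\sqrt{\ln C_h}$.

\section{Conclusions}

We have found the optimal decay rate of a cavity-protected spin ensemble over all time-dependent detunings and couplings. It is given by Eq.~(\ref{Gstar}), it bounds the efficiency at every storage time, and for $\lambda_*<\alpha$ it is attained by a static detuning. The dispersive memory of Ref.~\cite{Diniz2011}, operated at the detuning (\ref{deltastar}), is thus optimal in decay rate among all these protocols. At strong coupling the optimal efficiency itself is $e^{-\Gamma_*T}$ up to a factor tending to one, with the rates (\ref{qlaw}) and (\ref{Glaw}). If holes may be burnt, the optimum is given by Eqs.~(\ref{hole}) and (\ref{pattern}).

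At finite coupling we have fixed the exponent exactly, but the prefactor only between $c$ and $1$. For an ensemble with an exponentially decaying free induction signal, a longer lifetime requires a resource outside the model, such as refocusing pulses, parametric gain, additional spin levels or a mode with lower loss.

\appendix

\section{Weighted energy exchange with the spins}
\label{App_pos}

To prove Eq.~(\ref{key}), let $u=Wg^*A$ on $[t_0,t_1]$ and $u=0$ elsewhere. By Eq.~(\ref{Volterra}), the left side of Eq.~(\ref{key}) equals $-Q$, with
\begin{equation}
Q={\rm Re}\iint_{\tau<t}dt\,d\tau\,u^*(t)\frac{W(t)}{W(\tau)}\phi(t-\tau)u(\tau).
\end{equation}
The function $h(t)=\lambda[t-\theta(t)]$ is nondecreasing. For $\tau<t$ we therefore have $W(t)/W(\tau)=e^{\lambda|t-\tau|}e^{-|h(t)-h(\tau)|}$. With $\phi_\lambda(t)=e^{\lambda|t|}\phi(t)$ and $\phi(-t)=\phi^*(t)$, this gives
\begin{equation}
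Q=\frac12\iint dt\,d\tau\,u^*(t)\phi_\lambda(t-\tau)e^{-|h(t)-h(\tau)|}u(\tau),
\end{equation}
where both integrals now run over all times. We insert $e^{-|x|}=\int dk\,e^{-ikx}/[\pi(1+k^2)]$ and define
\begin{equation}
\hat u_k(\omega)=\int dt\,e^{i\omega t+ikh(t)}u(t).
\end{equation}
Since $\phi_\lambda$ is integrable, Plancherel's theorem yields
\begin{equation}
Q=\frac12\int\frac{dk}{\pi(1+k^2)}\int d\omega\,\rho_\lambda(\omega)|\hat u_k(\omega)|^2.
\end{equation}
For every $k$ we have $\int d\omega|\hat u_k|^2=2\pi\int dt|u|^2$. Hence $Q\ge\pi\inf\rho_\lambda\int dt|u|^2$, which is Eq.~(\ref{key}).

For Eq.~(\ref{bright}) we take $t_0=0$, $t_1=T$, $A(0)=0$, $B(\omega,0)=1$ and $A_{\rm in}=0$. The right side of Eq.~(\ref{Volterra}) acquires the extra term $\phi(t)$. Let $b^2=\int_0^\infty dt|\phi_\lambda|^2$ and $a^2=\int_0^Tdt\,e^{2\lambda t}|A|^2$. By the Cauchy-Schwarz inequality the extra term adds at most $2\Omega ab$ to the right side of Eq.~(\ref{master}). For $\lambda<\lambda_*$ it follows that $a\le\Omega b/M(\lambda)$. Inserting this into the expression for $S(T)$ gives
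\begin{equation}
e^{\lambda T}|S(T)|\le\sup_t|\phi_\lambda(t)|+\Omega^2b^2/M(\lambda),
\end{equation}
which proves Eq.~(\ref{bright}).

\section{Writing and reading the optimal mode}
\label{App_rw}

We denote a state by $x=(A,B)$, with squared norm $|A|^2+\int d\omega\rho|B|^2$. Without input, the squared norm plus the emitted energy cannot increase. Let $L$ generate the evolution during the storage, and let $e_0=(1,0)$.

The controls used for writing and reading replace $D(s)$ by $D(s)+d^*$, whose value at $s_1$ is $2\kappa_e=2{\rm Re}\,d>0$. The input $A_{\rm in}=\sqrt{2\kappa_e}\,e^{s_1t}$ for $t<0$ carries the energy $\kappa_e/\mu$. It produces the solution $e^{s_1t}x_1$, with
\begin{equation}
x_1=\Big(1,-\frac{\Omega}{s_1+i\omega}\Big).
\end{equation}
Starting instead from an empty system at a finite $t_0$ changes the state by at most $e^{\mu t_0}\|x_1\|$. This error disappears in the supremum over $t_0$. Since $(s_1-L)x_1=d\,e_0$, we have
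\begin{equation}
x_1=d\int_0^\infty dt\,e^{-s_1t}e^{Lt}e_0.
\label{x1}
\end{equation}

For any state $x$ define $\ell(x)=A+\Omega\int d\omega\,\rho B/(s_1+i\omega)$. If the system starts in $x$, the Laplace transform of the cavity amplitude at $s_1$ is $\ell(x)/d$ under the storage controls. Under the reading controls it is $\ell(x)/(2\kappa_e)$. The first statement and Eq.~(\ref{x1}) give
\begin{equation}
\ell(e^{LT}x_1)=d^2\int_0^\infty\!\!\int_0^\infty\! dt\,dt'e^{-s_1(t+t')}G(T+t+t').
\end{equation}
The second shows that the overlap of $A_{\rm out}$ with the normalized mode $\sqrt{2\mu}\,e^{-s_1^*(t-T)}$, $t>T$, is $\sqrt{\mu/\kappa_e}\,\ell(e^{LT}x_1)$. The retrieved energy is at least the squared modulus of this overlap. Dividing by the input energy and using Eq.~(\ref{Herglotz}), we arrive at
\begin{align}
\sqrt{{\cal E}(T)}&\ge\frac{\mu|d|^2}{{\rm Re}\,d}\,e^{-\lambda_*T}|I(T)|,
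\label{EI}\\
I(T)&=\int P(d\omega)\frac{e^{-i(\omega-\omega_*)T}}{[m+i(\omega-\omega_*)]^2}.
\end{align}

The point $\omega_*$ contributes $Z/m^2$ to $I(T)$. The real part of Eq.~(\ref{Herglotz}) at $s_1$ gives
\begin{equation}
\int\frac{P(d\omega)}{m^2+(\omega-\omega_*)^2}=\frac{{\rm Re}\,d}{m|d|^2}.
\end{equation}
By the triangle inequality, $|I(T)|\ge2Z/m^2-{\rm Re}\,d/(m|d|^2)$ for all $T$. Together with Eq.~(\ref{EI}) this proves Eq.~(\ref{c}).

To obtain $c>0$ without a condition on $\vartheta$, we average $I$ over an interval $[T,T+\tau]$. The average differs from $Z/m^2$ by at most
\begin{equation}
\frac1{m^2}\int_{\omega\ne\omega_*}P(d\omega)\min\Big\{1,\frac{2}{\tau|\omega-\omega_*|}\Big\},
\end{equation}
which is independent of $T$ and vanishes as $\tau\to\infty$. For a sufficiently large fixed $\tau$, every such interval thus contains a time $T'$ with $|I(T')|\ge Z/(2m^2)$. Since ${\cal E}(T)\ge{\cal E}(T')$, Eq.~(\ref{twosided}) follows with $c=(\mu\vartheta/2m)^2e^{-\Gamma_*\tau}$.

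\section{Strong-coupling limit}
\label{App_asym}

Since $\psi(0)=0$ and $\psi'(0)=1$, two integrations by parts give
\begin{equation}
-s^2\tilde\phi'(s)=1+\int_0^\infty dt\,e^{-st}\psi''(t)
\end{equation}
for ${\rm Re}\,s>0$, and by continuation for ${\rm Re}\,s\ge-\lambda_0$. By Eq.~(\ref{reg}), the functions $e^{-xt}\psi''(t)$ with $|x|\le\lambda_0$ form a compact family in $L^1$. The Riemann-Lebesgue lemma therefore holds uniformly, and
\begin{equation}
\omega^2\tilde\phi'(x-i\omega)\to1\quad(|\omega|\to\infty),
\label{tail}
\end{equation}
uniformly for $|x|\le\lambda_0$. For $0<\lambda\le\lambda_0$ we have
\begin{align}
\pi\rho_\lambda(\omega)&=\pi\rho(\omega)-\lambda J(\omega,\lambda),
\label{J}\\
J(\omega,\lambda)&=\frac1\lambda\int_0^\lambda dx\,{\rm Re}\,\tilde\phi'(-x-i\omega).\nonumber
\end{align}
The function $J$ is bounded, and $\omega^2J\to1$ uniformly in $\lambda$. The condition $M(\lambda)\ge0$ now reads
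\begin{equation}
\lambda[1+\Omega^2J(\omega,\lambda)]\le\kappa+\pi\Omega^2\rho(\omega)\quad\text{for all }\omega.
\label{cond}
\end{equation}

Let $\Lambda$ be the minimum in Eq.~(\ref{asym}). As $\Omega\to\infty$ it tends to zero, because $\omega^2\rho\to0$. Its position tends to infinity, because $\rho>0$. Fix $0<\epsilon<1/2$ and choose $R\ge\omega_0$ such that $|\omega^2J-1|<\epsilon$ for $|\omega|>R$.

Take first $\lambda=(1-2\epsilon)\Lambda$. For large $\Omega$ we have $\lambda\le\epsilon\kappa$, and $\lambda|J|\le\pi\rho$ on $|\omega|\le R$. For $|\omega|>R$,
\begin{equation}
\lambda\Omega^2J\le(1-\epsilon)\frac{\Omega^2\Lambda}{\omega^2}\le(1-\epsilon)[\kappa+\pi\Omega^2\rho(\omega)].
\end{equation}
Hence Eq.~(\ref{cond}) holds. For $\lambda=\Lambda/(1-\epsilon)$, on the other hand, it fails at the position of the minimum. Thus $(1-2\epsilon)\Lambda\le\lambda_*\le\Lambda/(1-\epsilon)$ for large $\Omega$, which proves Eq.~(\ref{asym}).

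In particular $\lambda_*\to0$, so that the construction of Sec.~\ref{Sec_lower} applies with $\lambda_*<\min\{\kappa,\alpha\}$. By Eq.~(\ref{J}), $\rho_{\lambda_*}$ becomes positive on every bounded interval, and so $|\omega_*|\to\infty$. We choose $\mu=\lambda_0$. Equation (\ref{tail}) gives $D'(s)\simeq1+\Omega^2/\omega_*^2$ uniformly on the segment from $s_*$ to $s_1$. Integrating along it, we find $d\simeq m(1+\Omega^2/\omega_*^2)\simeq m/Z$. Hence $\vartheta\to1$ and $\mu/m\to1$, and Eq.~(\ref{c}) gives $c\to1$. This proves Eq.~(\ref{uniform}).

It remains to check Eq.~(\ref{reg}). For a Gaussian it holds with any $\lambda_0$. For the distribution (\ref{qG}), $\phi(t)\propto t^\nu K_\nu(\alpha t)$ for $t>0$, where $K_\nu$ is the modified Bessel function and $\nu=1/(q-1)-1/2>1/2$. Bessel's equation gives $\psi''=(2\nu+1)\phi'+\alpha^2t\phi$, with $\phi'\propto t^\nu K_{\nu-1}(\alpha t)$. Both terms are bounded near $t=0$ and decay as a power of $t$ times $e^{-\alpha t}$. Any $\lambda_0<\alpha$ is therefore admissible.

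\section{Estimates for a Gaussian profile}
\label{App_Gauss}

We measure frequencies in units of the standard deviation, so that
\begin{equation}
\pi\rho_\lambda(\omega)=\int_0^\infty dt\,e^{\lambda t-t^2/2}\cos\omega t.
\end{equation}
We expand $e^{\lambda t}$ to second order. The quadratic term contributes $-\lambda^2\pi\rho''(\omega)/2$, which is negative for $\omega>1$. The remainder is at most $(\lambda^3/6)\int_0^\infty dt\,t^3e^{\lambda t-t^2/2}$, which is below $\lambda^3$ for $\lambda\le0.1$. With $z=\omega/\sqrt2$ and Dawson's integral $F(z)=e^{-z^2}\int_0^zdy\,e^{y^2}$, we get
\begin{equation}
\pi\rho_\lambda(\omega)\le\sqrt{\pi/2}\,e^{-z^2}-\lambda[2zF(z)-1]+\lambda^3.
\end{equation}
At $z=3.5$ one has $F=0.14962$. The first term is then below $6.1\times10^{-6}$, and the square bracket exceeds $0.0473$. For $\lambda=4.4\times10^{-3}$ this gives $\pi\rho_\lambda<-2.01\times10^{-4}$. The parameters $\Omega=50$ and $\kappa=1/2$ correspond to $\kappa/\Omega^2=2\times10^{-4}$, so $M(\lambda)<0$. Hence $\Gamma_*<8.8\times10^{-3}$, which proves Eq.~(\ref{number}).

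Finally we evaluate $n(u)$, setting $w=1$. By Eq.~(\ref{J}), $\pi r_u(\omega)=\pi r(\omega)-uJ(\omega,u)$. Let $X=\sqrt{2\ln(1/u)}$, fix $0<\epsilon<1$ and let $u\to0$. For $|\omega|\le(1-\epsilon)X$ we have $r\ge u^{(1-\epsilon)^2}/\sqrt{2\pi}\gg u$, so $r_u>0$. For $|\omega|\ge(1+\epsilon)X$ we have $\omega^2r=o(u)$ uniformly, so $\pi r_u\simeq-u/\omega^2$. In between, $\pi r_u^-\le[1+o(1)]u/\omega^2$. Integration gives
\begin{equation}
\frac{2-o(1)}{1+\epsilon}\le\frac{\pi X\,n(u)}{u}\le\frac{2+o(1)}{1-\epsilon}.
\end{equation}
Since $\epsilon$ is arbitrary, $n(u)\simeq2u/(\pi X)$. Solving $C_hn(u)\simeq1$ for $u=\lambda_h/w$ yields Eq.~(\ref{hlaw}). The same estimates show that the pattern (\ref{pattern}) is, to leading order, a single hole of half-width $wX$.

\end{document}
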